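\documentclass[12pt]{article}
\title{Algebraic Darboux--Weinstein decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\def\C{{\mathbf C}}
\def\P{{\mathbf P}}
\def\cO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\g{{\mathfrak g}}
\def\fl{{\mathfrak l}}
\def\p{{\mathfrak p}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $Y$ be a complex affine Poisson variety, possibly singular, and let $y \in Y$. By Weinstein [We] in the smooth case and Kaledin [Ka] in general, the formal germ of $Y$ at $y$ is a Poisson product
\begin{equation}
(Y,y)^{\wedge} \cong (V \times S, 0)^{\wedge},
\end{equation}
where $V$ is a symplectic vector space and the bracket of the slice $S$ vanishes at $0$. In many cases $S$ can be taken to be an algebraic cone. For the dual of a reductive Lie algebra it is a Slodowy slice. For a Calogero--Moser family it is the Calogero--Moser family of a smaller group (Losev [Lo]). For a symplectic singularity the existence of such a cone was conjectured by Kaledin. It was proved by Namikawa and Odaka [N-O] under a smoothability assumption, and by Xu and Zhuang [X-Z] in general. A $\C^*$-equivariant form of (1) is due to Schedler [Sc].

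Both sides of (1) then come from algebraic varieties, and one can ask whether the decomposition is algebraic. In other words, do $(Y,y)$ and $(V \times S,0)$ have a common \'etale neighborhood on which the two brackets agree? If they do, we write $(Y,y) \approx (V \times S,0)$. Artin approximation [Ar] gives a common \'etale neighborhood of the underlying varieties. It gives no control of the brackets, since preserving a bracket is a differential equation. Accordingly, the symplectic forms are matched in [X-Z] by an analytic isomorphism. The answer can really be negative: the form $dx \wedge dy/xy$ does not become exact on any \'etale neighborhood in $(\C^*)^2$.

The main result of this paper is a criterion for a positive answer in terms of one rational curve through $y$ (Theorem (1.1)). It is proved in \S 1. In \S 2 and \S 3 we deduce that (1) is algebraic in the following cases. As far as we know, only formal or analytic decompositions were available in this generality.

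(a) $Y$ is the dual of a reductive Lie algebra, and $y$ is any point (Theorem (2.2)). The same holds for all covers of nilpotent orbit closures. Here the \'etale topology cannot be replaced by the Zariski topology.

(b) $Y$ is the Calogero--Moser family of any finite symplectic group, and $y$ is any point of the central fiber (Theorem (2.3)). This algebraizes the Poisson form of Losev's isomorphism. For complex reflection groups, compare the explicit formulas of Bezrukavnikov and Etingof [B-E].

(c) $Y$ is any conical symplectic variety, and the slice at $y$ has no non-trivial Poisson action of $\C^*$ (Theorem (3.2)). This covers every leaf along which $Y$ has a singularity of type $D$ or $E$.

For an arbitrary conical symplectic variety we do not settle the question at the points excluded in (c). The missing step is explained at the end of \S 3.

We compare two germs by placing them in a family over $\P^1$ and passing to the space of sections. This device comes from twistor theory ([Pe], [HKLR]), although no metric appears below. The use of maximal tori to compare conical models of a formal germ appears in [X-Z].
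\vspace{0.15cm}

{\bf Terminologies}.
(i) Fix positive integers $\ell, w_1, \ldots, w_r$, where $r = 0$ is allowed. A {\em graded Poisson scheme} is an affine scheme $Y = \mathrm{Spec}\, R$ of finite type over $\C$ with a grading $R = \bigoplus_{i \in \mathbf{Z}} R_i$, a Poisson bracket of degree $-\ell$, and Poisson central elements $c_j \in R_{w_j}$ ($1 \le j \le r$). The corresponding $\C^*$-action satisfies $a(s \cdot y) = s^i a(y)$ for $a \in R_i$. A {\em Poisson cone} is defined in the same way with degrees $-k\ell$ and $kw_j$ for some $k > 0$, and with $R_0 = \C$ and $R_i = 0$ for $i<0$. Its vertex is denoted by $0$. Isomorphisms, and the relation $\approx$, are required to match the functions $c_j$.

(ii) A {\em germ} is a complete Noetherian local Poisson $\C$-algebra with residue field $\C$ and with Poisson central elements $c_j$. A {\em similitude of ratio} $s \in \C^*$ between two germs is an algebra isomorphism $\phi$ such that
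$$\phi\{a,b\} = s^{-\ell}\{\phi a, \phi b\}, \qquad \phi(c_j) = s^{w_j}c_j.$$
The ratio is regarded as a part of the data.

(iii) A vector bundle on $\P^1$ is {\em negative} if it is a direct sum of line bundles of negative degree. A morphism $h$ from $\P^1$ to a smooth variety $U$ is {\em very free} if $h^*T_U$ is ample.
\vspace{0.2cm}

\begin{center}
{\bf 1. Rational curves and \'etale normal forms}
\end{center}

Let $Y = \mathrm{Spec}\, R$ be a graded Poisson scheme. Let
$$\gamma : \C^2 - \{0\} \to Y$$
be a morphism which is homogeneous of degree $k>0$, that is, $\gamma(sz) = s^k \cdot \gamma(z)$. Put $\cL := \cO_{\P^1}(k)$ and
$$\cY := ((\C^2 - \{0\}) \times Y)/\C^* = \mathrm{Spec}_{\P^1} \bigoplus_i R_i \otimes \cL^{-i},$$
where $s$ acts by $(z,y) \mapsto (sz, s^k \cdot y)$. The bracket of $Y$ gives an $\cO_{\P^1}$-bilinear bracket on $\cO_{\cY}$ with values in $\cO_{\cY} \otimes \cL^{-\ell}$, and $c_j$ is a section of $\cO_{\cY} \otimes \cL^{w_j}$. The map $\gamma$ defines a section $\sigma$ of $\cY \to \P^1$. Let $\cI$ be its ideal, and put
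$$\cA_n := \cO_{\cY}/\cI^{n+1}, \qquad \cC := \cI/\cI^2.$$

We assume that any two of the germs $\hat{\cO}_{Y,\gamma(z)}$ are related by a similitude. Hamiltonian flows show that this holds when the image of $\gamma$ lies in one symplectic leaf. The sheaves $\cA_n$ and $\cC$ are then vector bundles on $\P^1$. The bracket induces a skew pairing $\cC \times \cC \to \cL^{-\ell}$ of constant rank. Let $\cN \subset \cC$ be its kernel. For a curve in a leaf, $\cC/\cN$ comes from the cotangent bundle of the leaf, and $\cN$ from its conormal bundle.

A flag of subbundles of $\cN$ is called {\em parallel} if any two of the germs $\hat{\cO}_{Y,\gamma(z)}$ are related by a similitude which matches the induced flags. The trivial flag $0 \subset \cN$ is parallel.
\vspace{0.15cm}

{\bf Theorem (1.1)}. {\em Assume that $\cC/\cN$ is negative, and that $\cN$ has a parallel flag whose successive quotients are line bundles of negative degree. Let $y = \gamma(z_0)$. Then there is a Poisson cone $F = V \times S$, with $V$ a symplectic vector space and $S$ a Poisson cone whose bracket vanishes at $0$, such that
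$$(Y,y) \approx (F,0).$$
Every Poisson cone whose germ at the vertex is isomorphic to $\hat{\cO}_{Y,y}$ is isomorphic to $F$ as a pointed Poisson scheme.}
\vspace{0.15cm}

{\em Proof}. There are six steps.

{\bf 1} ({\em Outline}): The formal neighborhood of $\sigma$ is associated with a principal bundle on $\P^1$ ({\bf 2}). The splitting type of this bundle gives a positive grading of $\hat{\cO}_{Y,y}$, and hence a cone $F$ ({\bf 3}). A weighted affine blow-up replaces one fiber of $\cY$ by $F$ and makes the formal neighborhood of the section trivial ({\bf 4}). The scheme of sections of the new family is the common \'etale neighborhood ({\bf 5}). In {\bf 6} we split $F$ and prove its uniqueness.

{\bf 2} ({\em The structure group}): In this step we use only that a parallel flag is given. It need not be complete, and no condition on degrees is imposed.

(i) Put $A := \hat{\cO}_{Y,y}$, with maximal ideal $\m$, and $A_n := A/\m^{n+1}$. The bracket induces $A_n \times A_n \to A_{n-1}$. For $n \geq 1$, let $G'_n$ be the linear algebraic group of similitudes $(g,s)$ of this truncated structure which preserve the flag. The images of $G'_m$ in $G'_n$ form a decreasing sequence of closed subgroups. Let $G_n$ be its stable value. The maps $G_{n+1} \to G_n$ are surjective. Their kernels act trivially on $\m/\m^2$ and have ratio $1$, so they are unipotent. In particular, all the $G_n$ have the same component group.

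Put $G^{\circ} := \varprojlim G_n^{\circ}$. This group acts on $A$ by similitudes. The groups $G_n^{\circ}$ have a common maximal reductive quotient $\bar{G}$. By a {\em torus} of $G^{\circ}$ we mean a system of subtori of the $G_n^{\circ}$ which map isomorphically onto each other. It is {\em maximal} if it is so in $G_1^{\circ}$.
\vspace{0.15cm}

{\bf Lemma (1.2)}. {\em Every cocharacter of $\bar{G}$ lifts to $G^{\circ}$. Every torus of $G^{\circ}$ lies in a maximal torus, and any two maximal tori are conjugate in $G^{\circ}$.}
\vspace{0.15cm}

{\em Proof}. Let $H \to H'$ be a surjection of linear algebraic groups with unipotent kernel, and let $T' \subset H'$ be a torus. The preimage of $T'$ is connected and solvable. Its maximal tori map isomorphically onto $T'$ and are conjugate under the kernel, and each of its subtori lies in one of them. Apply this to $G_1^{\circ} \to \bar{G}$ and then successively to $G_{n+1}^{\circ} \to G_n^{\circ}$. This gives the first two assertions. For the last, start with a conjugating element in $G_1^{\circ}$. At each stage lift it, and correct the lift by an element of the kernel. Q.E.D.
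\vspace{0.15cm}

(ii) For $u \in \P^1$, let $A(u)$ be the complete local ring of the fiber $\cY_u$ at $\sigma(u)$. A non-zero vector $\tau \in \cL_u$ makes it a germ $A(u,\tau)$, with bracket $\tau^{\ell}\{\;,\;\}$ and central elements $\tau^{-w_j}c_j$. The identity map $A(u,\tau) \to A(u,s\tau)$ is a similitude of ratio $s$.

Let $P'_n$ be the scheme of triples $(u,\tau,\phi)$, where $\phi$ is a similitude of ratio $1$ from $A_n$ to the $n$-th truncation of $A(u,\tau)$ which matches the flags. An element $(g,s) \in G'_n$ sends this triple to $(u, s^{-1}\tau, \phi g)$.

We claim that $P'_n \to \P^1$ is a principal $G'_n$-bundle. Choose local frames of $\cL$ and of $\cA_n$, the latter adapted to the powers of $\cI$ and to the flag. Let $H$ be the group of changes of such frames. The structure constants of the product, of the bracket and of the $c_j$ define a morphism from an open subset of $\P^1$ to a representation of $H$. Because the flag is parallel, the image lies in a single orbit $H/G'_n$. The source is reduced, so the morphism factors through this orbit. Locally $P'_n$ is the pull-back of $H \to H/G'_n$, which proves the claim.

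The images of $P'_m$ in $P'_n$ for $m \gg n$ form a compatible system of principal $G_n$-bundles. Since $\P^1$ is simply connected, they reduce to a compatible system of principal $G_n^{\circ}$-bundles $P_n$. The bundle associated with the representation $A_n$ is $\cA_n$. The line bundle associated with the character $s$ is $\cL^{-1}$. Let $\bar{P}$ be the induced $\bar{G}$-bundle.

{\bf 3} ({\em The grading}): By Grothendieck [Gr], a principal bundle on $\P^1$ with connected reductive group is induced from the $\C^*$-bundle of $\cO(-1)$ by a cocharacter. Take such a cocharacter for $\bar{P}$, and lift it to $\mu : \C^* \to G^{\circ}$. If $E = \bigoplus E^i$ is a representation of $\bar{G}$, decomposed into $\mu$-weight spaces, its associated bundle is
\begin{equation}
\bigoplus_i E^i \otimes \cO(-i).
\end{equation}
In particular, the character $s$ has $\mu$-weight $k$.

We show that all weights of $\mu$ on $\m/\m^2$ are positive. Let $N \subset \m/\m^2$ be the fiber of $\cN$. The successive quotients of the flag in $N$ are characters of $G_1^{\circ}$, hence of $\bar{G}$. Their weights are positive by (2) and the hypothesis.

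Next consider $(\m/\m^2)/N$, which is $V^*$ in the formal decomposition (1). The group $Sp(V)$ acts on the first factor of (1). It fixes $N$ and the $c_j$, so it is contained in $G^{\circ}$. Thus $V^*$ is zero or an irreducible $G_1^{\circ}$-module, and the unipotent radical acts trivially on it. Its associated bundle $\cC/\cN$ is negative. By (2) its weights are positive too.

It follows that $A = \prod_{i \geq 0} A^i$, where the weight spaces $A^i$ have finite dimension and $A^0 = \C$. The algebra $B := \bigoplus A^i$ is generated by homogeneous lifts of a basis of $\m/\m^2$. Its bracket has degree $-k\ell$, and $c_j \in A^{kw_j}$. So $F := \mathrm{Spec}\, B$ is a Poisson cone whose germ at the vertex is $A$.

{\bf 4} ({\em Modification of one fiber}): (i) Choose a basis $x, x'$ of linear forms on $\C^2$ with $x(z_0) = 1$. Let $p \in \P^1$ be the zero of $x$, and put $t := x/x'$. Define
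$$[a,b] := x^{k\ell}\{a,b\}, \qquad \tilde{c}_j := x^{-kw_j}c_j.$$
Then $[\;,\;]$ is an ordinary $\cO_{\P^1}$-bilinear Poisson bracket on $\cY$, and $\tilde{c}_j$ is a function away from $\cY_p$. With these data, the fiber over $u_0 := [z_0]$, pointed by $\sigma(u_0)$, is $(Y,y)$.

A constant multiple of the frame $1/x'$ of $\cO(-1)$ gives a section of $\bar{P}$ near $p$ whose corresponding frame of $\cL$ is $\tau = (x')^k$. The maps $P_1 \to \bar{P}$ and $P_{n+1} \to P_n$ are smooth and surjective. Hence this section lifts over $\C[[t]]$ to compatible sections of all the $P_n$. They identify the complete local ring of $\cY$ at $\sigma(p)$ with $A[[t]]$, in such a way that
$$[\;,\;] = t^{k\ell}\{\;,\;\}, \qquad \tilde{c}_j = t^{-kw_j}c_j.$$
Define
$$\rho : A[[t]] \to B[[t]], \qquad \sum_{i,m} a_{i,m}t^m \mapsto \sum_{i,m} a_{i,m}t^{i+m} \quad (a_{i,m} \in A^i).$$
After inverting $t$ we have
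\begin{equation}
\rho[a,b] = \{\rho a, \rho b\}, \qquad \rho(\tilde{c}_j) = c_j.
\end{equation}
Let $Q$ be the coordinate ring of $\cY$ over $\mathrm{Spec}\, \C[t]$, and put
$$Q' := \{ q \in Q[t^{-1}]; \; \rho(q) \in B[[t]] \}.$$
By (3), $Q'$ is closed under $[\;,\;]$ and contains the $\tilde{c}_j$.

(ii) We prove that $Q'$ is finitely generated. Put $J_n := \{q \in Q; \; \rho(q) \in t^nB[[t]]\}$, so that $Q' = \bigcup_n t^{-n}J_n$. Let $\n \subset Q$ be the maximal ideal of $\sigma(p)$. Since the weights of $\mu$ are positive, $J_1 = \n$, and the $J_n$ are cofinal with the powers of $\n$. Their associated graded ring can therefore be computed in $A[[t]]$, and it is $B[t]$.

Choose homogeneous generators of $B$ of degrees $d_{\alpha} > 0$, and represent them by elements $q_{\alpha} \in J_{d_{\alpha}}$. Given $n$, take $m \geq n$ with $J_m \subset \n^n$. Modulo $J_m$, any element of $J_n$ is a linear combination of monomials of weight at least $n$ in $t$ and the $q_{\alpha}$. Hence $Q'$ is generated over $Q$ by the $q_{\alpha}/t^{d_{\alpha}}$ and the $q/t$, where $q$ runs over a finite set of generators of $\n$.

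The map $Q'/tQ' \to B$ induced by $\rho$ is injective by the definition of $Q'$. It is surjective because its image contains the chosen generators. Neither $Q'$ nor $B[[t]]$ has $t$-torsion, so
\begin{equation}
Q'/t^mQ' \cong B[t]/(t^m) \qquad (m \geq 1).
\end{equation}
Glue $\mathrm{Spec}\, Q'$ to $\cY - \cY_p$. We obtain an affine morphism $\cY' \to \P^1$ of finite type, with a relative Poisson bracket and global functions $\tilde{c}_j$. Its fibers over $u_0$ and $p$ are $Y$ and $F$. Evaluation along $\sigma$ is the composite of $\rho$ with the augmentation $B[[t]] \to \C[[t]]$. Thus $\sigma$ lifts to a section $\sigma'$ of $\cY'$ with $\sigma'(p) = 0 \in F$.

(iii) Let $\cI'$ be the ideal of $\sigma'$, and put $\cA'_n := \cO_{\cY'}/(\cI')^{n+1}$. We claim that $\cA'_n$ is a trivial vector bundle. It agrees with $\cA_n$ away from $p$. By (4), its completion at $p$ is free. In the trivialization of $\cA_n$ chosen in (i), this completion is the lattice
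$$\bigoplus_i t^{-i}A_n^i[[t]] \subset A_n((t)),$$
where $A_n^i$ is the $\mu$-weight space of $A_n$.

Take a $G_n^{\circ}$-stable filtration of $A_n$ whose successive quotients $E$ are representations of $\bar{G}$. It gives a filtration of $\cA_n$ by subbundles with quotients (2). By saturation it also gives one of $\cA'_n$. The filtration is $\mu$-stable, so the new quotients are
$$\bigoplus_i E^i \otimes \cO(-i) \otimes \cO(i \cdot p).$$
These are trivial bundles. Since $H^1(\P^1, \cO) = 0$, the claim follows.

{\bf 5} ({\em The scheme of sections}): The scheme $\cY'$ is quasi-projective. Its sections over $\P^1$ are therefore parametrized by a scheme $M$, locally of finite type over $\C$ (cf. [Ko], I.1). Put $D_n := H^0(\P^1, \cA'_n)$ and $D := \varprojlim D_n$. By {\bf 4} (iii) we have an isomorphism of sheaves of algebras $\cA'_n \cong D_n \otimes \cO_{\P^1}$. In particular, for each $u \in \P^1$, restriction gives an isomorphism
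$$\mathrm{res}_u : D \to \hat{\cO}_{\cY'_u, \sigma'(u)}.$$

Let $\Lambda$ be a local Artinian $\C$-algebra with residue field $\C$. A deformation of $\sigma'$ over $\Lambda$ is a homomorphism of $\cO_{\P^1}$-algebras $\cA'_n \to \Lambda \otimes \cO_{\P^1}$, for $n$ large. This is the same thing as a homomorphism $D_n \to \Lambda$. Hence $\hat{\cO}_{M,[\sigma']} = D$. The evaluation map $\mathrm{ev}_u : M \to \cY'_u$ induces $\mathrm{res}_u^{-1}$ on complete local rings, so it is \'etale at $[\sigma']$.

The brackets $\cA'_n \times \cA'_n \to \cA'_{n-1}$ define a Poisson bracket on $D$. Every $\mathrm{res}_u$ preserves the brackets and the elements $\tilde{c}_j$. Take an open neighborhood $U$ of $[\sigma']$ on which both maps
$$Y \stackrel{\mathrm{ev}_{u_0}}{\longleftarrow} U \stackrel{\mathrm{ev}_p}{\longrightarrow} F$$
are \'etale. The two pulled-back brackets are sections of the coherent sheaf $\underline{\mathrm{Hom}}(\Omega^2_U, \cO_U)$, and they agree after completion at $[\sigma']$. They therefore agree on a smaller open neighborhood. The same applies to the two pull-backs of each $c_j$. This proves $(Y,y) \approx (F,0)$.

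{\bf 6} ({\em Splitting and uniqueness}): Suppose that the bracket of $F$ does not vanish at $0$. Then there are homogeneous $a, b \in B$ of positive degree with $\{a,b\} = 1$. Their degrees add up to $k\ell$. The derivations $\{a, \cdot\}$ and $\{b, \cdot\}$ commute and have negative degree, so they are locally nilpotent. Taylor expansion gives $B = \C[a,b] \otimes B'$, where $B'$ is their common kernel. This kernel is a graded Poisson subalgebra containing the $c_j$. Repeating the argument gives $F = V \times S$.

Let $F'$ be another Poisson cone with germ $A$. Apply {\bf 2} (i) with the trivial flag. The gradings of $F$ and $F'$ give cocharacters $\mu$ and $\mu'$ of $G^{\circ}$. By Lemma (1.2) there is $g \in G^{\circ}$ such that $g\mu'g^{-1}$ commutes with $\mu$. After multiplying $g$ on the left by a value of $\mu$, we may assume that $g$ has ratio $1$. The weight spaces of each of these two commuting cocharacters have finite dimension and are stable under the other. Their direct sums in $A$ are therefore equal. So $g$ maps $\C[F']$ isomorphically onto $B$. Q.E.D.
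\vspace{0.2cm}

\begin{center}
{\bf 2. Decompositions associated with Lie algebras and finite groups}
\end{center}

Let $K$ be a connected complex reductive group with Lie algebra $\g$. We identify $\g$ with $\g^*$ by an invariant form. In this section $\ell = 2$, and linear functions on $\g$ have degree $2$.
\vspace{0.15cm}

{\bf Proposition (2.1)}. {\em Let $Y$ be a reduced graded Poisson scheme with a Hamiltonian $K$-action commuting with $\C^*$. Assume that the moment map $\nu : Y \to \g$ is $\C^*$-equivariant and that $(\nu, c_1, \ldots, c_r) : Y \to \g \times \C^r$ is finite. Let $y \in Y$ be a point such that $e := \nu(y)$ is nilpotent and all $c_j(y)$ vanish. Then the conclusion of Theorem (1.1) holds at $y$.}
\vspace{0.15cm}

{\em Proof}. Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$, and let $SL_2$ act on $Y$ through the corresponding homomorphism to $K$. If $e = 0$, take the trivial homomorphism. Put $d(s) := \mathrm{diag}(s,s^{-1})$, and define a new $\C^*$-action on $Y$ by $\kappa(s)y' := s \cdot d(s)^{-1}y'$.

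Both $\kappa$ and the upper unipotent subgroup of $SL_2$ preserve the finite fiber over $(e,0)$. Being connected, they fix $y$. Hence
$$\gamma(g(1,0)) := gy \qquad (g \in SL_2)$$
is a well-defined map on $\C^2 - \{0\}$, homogeneous of degree $1$. The bundles $\cC$ and $\cN$ are $SL_2$-homogeneous. Every flag of homogeneous subbundles of $\cN$ is parallel, since $SL_2$ preserves the bracket and the $c_j$.

Consider a homogeneous line bundle which is a subquotient of $\cC$, and suppose that its fiber at $y$ has $\kappa$-weight $i$. Its pull-back to $\C^2 - \{0\}$ has an $SL_2$-invariant frame, and this frame is homogeneous of degree $i$. So the line bundle is $\cO(-i)$.

Let $T$ be the bundle on $\P^1$ obtained from the tangent bundle of the orbit $Ky$. The map $Ky \to Ke$ is a finite covering. Thus $T$ is the quotient of $\g \otimes \cO$ by the bundle of centralizers of $\nu(\gamma(z))$. An irreducible $SL_2$-summand $\mathrm{Sym}^m\C^2$ of $\g$ contributes the quotient of $\mathrm{Sym}^m\C^2 \otimes \cO$ by the subbundle $\cO(-m)$ spanned by $z^m$. This quotient is globally generated, of rank $m$ and degree $m$. It has no trivial summand, because the vectors $z^m$ span $\mathrm{Sym}^m\C^2$. It is therefore $\cO(1)^{\oplus m}$, and $T^*$ is negative.

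Let $\cC_0$ be the kernel of the surjection $\cC \to T^*$. The orbit directions are Hamiltonian, so $\cN \subset \cC_0$. We show that the $\kappa$-weights on the fiber of $\cC_0$ at $y$ are positive.

Let $S_e := e + \g^f$ be the Slodowy slice, and put $Y_e := \nu^{-1}(S_e)$. We have $T_yY = T_y(Ky) \oplus T_yY_e$, so the fiber in question is the cotangent space of $Y_e$ at $y$. The map $K \times S_e \to \g$ is smooth. Hence $K \times Y_e \to Y$ is smooth, and $Y_e$ is reduced. The ring $\C[Y_e]$ is finite over $\C[S_e \times \C^r]$, whose generators have positive $\kappa$-weights. Consequently the elements of negative weight in $\C[Y_e]$ are nilpotent, and so zero. Those of weight zero form a finite dimensional reduced algebra, so they are locally constant. This proves the positivity.

A complete flag in the fiber of $\cC_0$ which passes through the fiber of $\cN$ and is stable under the Borel subgroup now filters both $\cN$ and $\cC_0/\cN$ by homogeneous subbundles with negative line bundles as quotients. The bundle $\cC/\cN$ is an extension of $T^*$ by $\cC_0/\cN$, so it is negative. Theorem (1.1) applies. Q.E.D.
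\vspace{0.15cm}

For example, let $\tilde{O}$ be a connected finite cover of a nilpotent orbit of a simply connected semisimple group. The squared scaling action lifts to $\tilde{O}$ [B-K]. Proposition (2.1) then applies at every point of $\mathrm{Spec}\, \C[\tilde{O}]$.

Now let $\xi \in \g$ have Jordan decomposition $\xi = \xi_s + e$. Let $\fl$ be the centralizer of $\xi_s$, and choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\fl$. Give $S_{\xi} := \xi + \fl^f$ its transversal Poisson structure. Let $V_{\xi}$ be the tangent space of the orbit of $\xi$, with the Kostant--Kirillov form.
\vspace{0.15cm}

{\bf Theorem (2.2)}. {\em For every $\xi \in \g$ one has
$$(\g, \xi) \approx (V_{\xi} \times S_{\xi}, (0,\xi)),$$
compatibly with the maps to the adjoint quotient $\g/\!/K$.}
\vspace{0.15cm}

{\em Proof}. First let $\xi = e$ be nilpotent, and take the basic invariants of $\g$ as the $c_j$. With the grading given by $\kappa$, the slice $S_e$ is a Poisson cone with bracket of degree $-2$ ([G-G], \S 3). So is $V_e \times S_e$, with $V_e^*$ in degree $1$. By Weinstein's splitting theorem, its germ at the vertex is $\hat{\cO}_{\g,e}$. The $c_j$ correspond, because they are constant along $V_e$. Proposition (2.1), including the uniqueness of the cone, gives the assertion.

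In general, choose a parabolic subgroup $P = LU$ whose Levi factor $L$ has Lie algebra $\fl$. Let $U^-$ be the opposite unipotent radical. The moment map of $T^*(K/U)$ descends to a Poisson morphism
$$T^*(K/U)/L = K \times^P \p \to \g, \qquad [g,\eta] \mapsto \mathrm{Ad}_g\eta.$$
It is \'etale at $[1,\xi]$, since $\mathrm{ad}\,\xi$ is invertible on $\g/\p$. Over the open subset $U^- \times L$ of $K/U$, its source is the Poisson product $T^*U^- \times \fl$. The invariants of $\g$ pull back to their restrictions to $\fl$.

Since $U^-$ is an affine space, $T^*U^-$ is isomorphic to a symplectic vector space. Translation by the central element $\xi_s$ is a Poisson automorphism of $\fl$, and it preserves the ring of invariants. We are thus reduced to the nilpotent element $e \in \fl$. Q.E.D.
\vspace{0.15cm}

{\bf Remark}. Take $\xi$ to be a regular nilpotent element. Then $S_{\xi} \cong \g/\!/K$, and the theorem gives algebraic Darboux coordinates on the orbits near $\xi$, relative to the adjoint quotient. A Zariski local statement would make $\C(\g)$ purely transcendental over $\C(\g)^K$. By [CKPR] this is false for every simple $\g$ which is not of type $A_n$, $C_n$ or $G_2$.
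\vspace{0.2cm}

We turn to finite groups. Let $E$ be a symplectic vector space and $\Gamma \subset Sp(E)$ a finite subgroup. Take one variable $c_j$ of degree $2$ for each conjugacy class of symplectic reflections. Let $\cZ$ be the spectrum of the spherical symplectic reflection algebra over $\C[c_1, \ldots, c_r]$, with the quantum parameter equal to zero. By [E-G], $\cZ$ is a graded Poisson scheme, flat over $\C^r$, with central fiber $E/\Gamma$. It is the Calogero--Moser family of $\Gamma$.

For $b \in E$ with stabilizer $\Gamma_b$, write $E = V \oplus E'$, where $V := E^{\Gamma_b}$ and $E' := V^{\perp}$. Let $\cZ_b \to \C^r$ be the Calogero--Moser family of $(E', \Gamma_b)$, in which each reflection has the parameter of its $\Gamma$-conjugacy class. Let $\bar{b} \in E/\Gamma \subset \cZ$ be the image of $b$.
\vspace{0.15cm}

{\bf Theorem (2.3)}. {\em One has $(\cZ, \bar{b}) \approx (V \times \cZ_b, 0)$ over $\C^r$.}
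\vspace{0.15cm}

{\em Proof}. We may assume $b \neq 0$. Restrict Losev's isomorphism of completions ([Lo], Theorem 1.2.1) to the spherical subalgebras, and set the quantum parameter to zero. It shows that the two formal germs are Poisson isomorphic over $\C^r$. Since $V \times \cZ_b$ is a Poisson cone, it suffices to check the hypotheses of Theorem (1.1).

The vectors in $V$ with stabilizer larger than $\Gamma_b$ form a finite union of subspaces of codimension at least $2$. A general plane in $V$ through $b$ meets them only at $0$. Such a plane gives a map $\gamma : \C^2 - \{0\} \to E/\Gamma \subset \cZ$ of degree $1$. The morphism $V \times E'/\Gamma_b \to E/\Gamma$ is \'etale along the punctured plane. In particular, $\cC/\cN = V^* \otimes \cO(-1)$.

Let $\cN_0 \subset \cN$ be spanned by the $dc_j$. The fibers of $\cN/\cN_0$ are identified with the cotangent space of $E'/\Gamma_b$ at $0$, which is positively graded. Choose a complete flag of graded subspaces in this space. Define a flag in $\cN$ by taking first the spans of $dc_1, \ldots, dc_j$ for $1 \le j \le r$, omitting repetitions, and then the preimages of the chosen flag.

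A small translation along $V$ is the time one flow of a linear Hamiltonian on $V$. Near $\gamma(z)$, regard this Hamiltonian as a holomorphic function on $E/\Gamma$, and extend it to $\cZ$. The flow of the extension preserves the bracket, fixes each $c_j$, and induces the translation on the central fiber. So it matches the flags. Since $\C^2 - \{0\}$ is connected, the terms of our flag have constant rank, and the flag is parallel.

Each quotient inside $\cN_0$ is generated by one $dc_j$, and is $\cO(-2)$. Each of the remaining quotients is $\cO(-i)$, where $i>0$ is the degree of a generator of $\C[E']^{\Gamma_b}$. Q.E.D.
\vspace{0.2cm}

\begin{center}
{\bf 3. Leaves of conical symplectic varieties}
\end{center}

Let $Y$ be a conical symplectic variety, that is, a Poisson cone with symplectic singularities. Here $r = 0$, and $\ell$ is the weight of the symplectic form. We use the following results.

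(A) $Y$ has finitely many symplectic leaves. They are smooth and locally closed, and the normalizations of their closures have symplectic singularities ([Ka], \S 2).

(B) The formal germ of a symplectic singularity, with its symplectic form, is isomorphic to the germ of a conical symplectic variety at its vertex ([X-Z], Theorem 1.2, together with the uniqueness of the symplectic form on a germ proved there).

(C) The smooth locus of a klt Fano variety contains a very free curve ([Xu]; see also [C-T], Corollary 6.2).

(D) If a smooth quasi-projective variety contains a very free curve, then a very free curve passes through each of its points ([VF], Theorem 1.1).
\vspace{0.15cm}

{\bf Lemma (3.1)}. {\em Let $O$ be a leaf of positive dimension, and let $y \in O$. There is a map $\gamma : \C^2 - \{0\} \to O$, homogeneous of positive degree and with $y$ in its image, such that $\cC/\cN$ is negative.}
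\vspace{0.15cm}

{\em Proof}. Write $T_{\gamma}$ for the dual of $\cC/\cN$. It is the bundle on $\P^1$ to which $\gamma^*T_O$ descends.

We begin with an observation. Let $X \to U$ be a principal $\C^*$-bundle over a smooth variety. Let $h : \P^1 \to U$ be a very free curve on which this bundle has non-zero degree. Then $h^*(T_X/\C^*)$ is an extension of the ample bundle $h^*T_U$ by $\cO$. A splitting would give a connection on a line bundle of non-zero degree, so the extension does not split. It therefore has no quotient line bundle of degree $\le 0$, and it is ample.

We first find one $\gamma$ with $T_{\gamma}$ ample, ignoring $y$. Let $W$ be the normalization of $\bar{O}$. By (A) it is a conical symplectic variety, and $W - O$ has codimension at least $2$. We may change the $\C^*$-action by an isogeny, since we can compose $\gamma$ with a pair of coprime binary forms of any positive degree.

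If $\dim O = 2$, then $W = \C^2/\Gamma$ with $\Gamma \subset SL_2$ finite, and $O$ contains the complement of the vertex. After an isogeny the action lifts to $\C^2$, with positive weights $a$ and $b$ in suitable coordinates. Two coprime binary forms of degrees $a$ and $b$ give a map with $T_{\gamma} = \cO(a) \oplus \cO(b)$.

If $\dim O \geq 4$, make the action effective. No element $s \neq 1$ fixes a divisor of $O$ pointwise. Indeed, the symplectic form is non-zero on such a divisor, so $s$ would preserve the form, and its fixed locus would have even codimension. Hence the open subset $O^{\circ} \subset O$ where the action is free has complement of codimension at least $2$ in $W$.

Since $W$ is klt, it follows that $\mathrm{Proj}\, \C[W]$ is a klt Fano variety ([Ko 2], \S 4). By (C) its smooth locus contains a very free curve. A general deformation of this curve lies in $O^{\circ}/\C^*$ ([Ko], II.3.7). It lifts to a homogeneous map $\gamma$ of positive degree, and $T_{\gamma}$ is ample by the observation.

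Now consider the smooth quasi-projective variety
$$U := (O \times (\C^2 - \{0\}))/\C^*,$$
formed with the original action on $O$ and the scalar action on $\C^2$. Let $k$ be the degree of $\gamma$. Together with two coprime binary forms of degree $k$, the map $\gamma$ defines a curve in $U$. The pull-back of $T_U$ is a quotient of $T_{\gamma} \oplus \cO(k)^{\oplus 2}$, so this curve is very free.

By (D) there is a very free curve through a point $[y,z] \in U$. Its projection to $\P^1$ has some degree $k' > 0$. It therefore lifts to a homogeneous map of degree $k'$ into $O \times (\C^2 - \{0\})$. The first component $\gamma'$ has $y$ in its image, and $T_{\gamma'} \oplus \cO(k')^{\oplus 2}$ is ample by the observation. Q.E.D.
\vspace{0.15cm}

Let $y \in Y$. By (B) and the splitting argument in step {\bf 6} of \S 1, the germ $A = \hat{\cO}_{Y,y}$ is the germ of a Poisson cone $V \times S$, where the bracket of $S$ vanishes at $0$. Here we rescale the grading, if necessary, so that the degree of the bracket is divisible by $\ell$.
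\vspace{0.15cm}

{\bf Theorem (3.2)}. {\em Assume that $\C^*$ has no non-trivial action on $\hat{\cO}_{S,0}$ by Poisson automorphisms. Then $(Y,y) \approx (V \times S, 0)$.}
\vspace{0.15cm}

{\em Proof}. If the leaf of $y$ is a point, then $y$ is the vertex, and the uniqueness argument in step {\bf 6} gives $Y \cong S$. Otherwise take $\gamma$ from Lemma (3.1). It remains to construct the flag in $\cN$, and we may assume $\cN \neq 0$.

Apply step {\bf 2} with the trivial flag. Choose Darboux coordinates $a_i, b_i$ on $V$ which are homogeneous for the grading, and let $T_V \subset Sp(V)$ be their diagonal torus. Let $T$ be a maximal torus of $G^{\circ}$ containing $T_V$ and the grading of $V \times S$.

The torus $T$ commutes with $T_V$. It therefore preserves the subalgebra $A^{T_V}$, and the ideal generated by the vectors of non-zero $T_V$-weight. This ideal is generated by the $a_i$ and $b_i$, and the quotient of $A$ by it is $\hat{\cO}_{S,0}$. The surjection $A^{T_V} \to \hat{\cO}_{S,0}$ is a Poisson homomorphism, because $A^{T_V}$ is the power series ring over $\hat{\cO}_{S,0}$ in the central elements $a_ib_i$. Hence $T$ acts on $\hat{\cO}_{S,0}$ by similitudes, with the same ratio character $s$.

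By the assumption, the identity component of the kernel of $s|_T$ acts trivially on $\hat{\cO}_{S,0}$. The fiber $N$ of $\cN$ at $y$ is $T$-isomorphic to the cotangent space of $S$. So every weight of $T$ on $N$ is a rational multiple of $s$. Evaluating on the grading shows that the multiple is positive.

The image of $G_1^{\circ}$ in $GL(N)$ thus has a one-dimensional maximal torus, on which the determinant is non-trivial. Its derived group has rank zero, so the image is solvable. By the Lie--Kolchin theorem, $N$ has a $G_1^{\circ}$-stable complete flag. The principal bundle $P_1$ turns it into a flag in $\cN$. This flag is parallel, as one sees by choosing compatible points of the $P_n$ over any two points of $\P^1$.

The character $\chi$ of each successive quotient satisfies $\chi^m = s^{m'}$ for some $m, m' > 0$, since this holds on a maximal torus. The line bundle associated with $s$ is $\cO(-k)$. Therefore the line bundle associated with $\chi$ has negative degree, and Theorem (1.1) applies. Q.E.D.
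\vspace{0.2cm}

{\bf Example (3.3)}. Let $Y$ have dimension $2n$, and let $y$ lie on a leaf of codimension $2$ whose slice $S$ is a Kleinian singularity of type $D$ or $E$. By Lemma (1.2), a non-trivial Poisson action of $\C^*$ on $\hat{\cO}_{S,0}$ could be conjugated to commute with the grading. Then $S$ would be a toric surface, and hence of type $A$. Therefore $(Y,y) \approx (\C^{2n-2} \times S, 0)$, with the standard brackets on both factors.
\vspace{0.2cm}

{\bf Remark}. Without the assumption of Theorem (3.2), Lemma (3.1) and step {\bf 3} still produce a cocharacter $\mu$ whose weights on $V^*$ are positive. Steps {\bf 4}--{\bf 6} need only that its weights on $N$ be positive as well. We do not know whether $\gamma$ can always be chosen with this property.
\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[Ar] Artin, M.: Algebraic approximation of structures over complete local rings, Publ. Math. IHES {\bf 36} (1969), 23-58

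[B-E] Bezrukavnikov, R., Etingof, P.: Parabolic induction and restriction functors for rational Cherednik algebras, Selecta Math. {\bf 14} (2009), 397-425

[B-K] Brylinski, R., Kostant, B.: Nilpotent orbits, normality, and Hamiltonian group actions, J. Amer. Math. Soc. {\bf 7} (1994), 269-298

[C-T] Chen, J.-C., Tseng, H.-H.: Rational curves on Campana orbifolds, arXiv:2611.15191

[CKPR] Colliot-Th\'el\`ene, J.-L., Kunyavski\u{\i}, B., Popov, V., Reichstein, Z.: Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?, Compositio Math. {\bf 147} (2011), 428-466

[E-G] Etingof, P., Ginzburg, V.: Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. {\bf 147} (2002), 243-348

[G-G] Gan, W. L., Ginzburg, V.: Quantization of Slodowy slices, Int. Math. Res. Not. (2002), 243-255

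[Gr] Grothendieck, A.: Sur la classification des fibr\'es holomorphes sur la sph\`ere de Riemann, Amer. J. Math. {\bf 79} (1957), 121-138

[HKLR] Hitchin, N., Karlhede, A., Lindstr\"om, U., Ro\v{c}ek, M.: Hyperk\"ahler metrics and supersymmetry, Comm. Math. Phys. {\bf 108} (1987), 535-589

[Ka] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006), 135-156

[Ko] Koll\'ar, J.: Rational curves on algebraic varieties, Springer-Verlag (1996)

[Ko 2] Koll\'ar, J.: Seifert $G_m$-bundles, arXiv:math/0404386

[Lo] Losev, I.: Completions of symplectic reflection algebras, Selecta Math. {\bf 18} (2012), 179-251

[N-O] Namikawa, Y., Odaka, Y.: Canonical torus action on symplectic singularities, arXiv:2503.15791

[Pe] Penrose, R.: Nonlinear gravitons and curved twistor theory, Gen. Relativity Gravitation {\bf 7} (1976), 31-52

[Sc] Schedler, T.: Equivariant slices for symplectic cones, arXiv:1501.03368

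[VF] Very free curves on smooth open varieties, preprint, arXiv:2612.40710

[We] Weinstein, A.: The local structure of Poisson manifolds, J. Diff. Geom. {\bf 18} (1983), 523-557

[Xu] Xu, Z.: Free rational curves on singular Fano varieties, arXiv:2611.30137

[X-Z] Xu, C., Zhuang, Z.: Stable degeneration, non-degenerate forms, and Kaledin's conjecture, with an appendix by H. Guenancia, arXiv:2606.02401

\end{document}
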